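\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\ce}{\mathcal C}
\newcommand{\fe}{\mathcal F}
\newcommand{\gee}{\mathcal G}
\newcommand{\ie}{\mathcal I}
\newcommand{\es}{\mathcal S}
\newcommand{\si}{\sigma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Gaussian fluctuations of energy,\\ information and repetition times in Gibbs\\ random fields at almost every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove central limit theorems for Gibbs random fields without any mixing assumption or monotonicity. Take an arbitrary finite-range interaction on $\Z^d$ and a temperature at which the specific heat is finite; Lebesgue-almost every temperature qualifies. In every ergodic Gibbs measure, the energy of a large cube is then asymptotically Gaussian, given the spins along its boundary. So are the information content of the pattern in the cube and the logarithm of its repetition time, counted in repetitions of its boundary. For the information content, the conditioning cannot be dropped. For reflection-symmetric nearest-neighbor interactions we obtain the ordinary, unconditional central limit theorem for the energy in every ergodic reflection positive Gibbs measure. This follows from a general limit theorem for reflection positive fields. As a by-product, the maximum likelihood estimator is asymptotically normal at almost every parameter, whether or not phases coexist.
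\end{abstract}

\section{Introduction}

The logarithm of the time needed to see a large pattern again in an ergodic random field is governed, to first order, by the entropy \cite{OW}. Its fluctuations were found to be Gaussian by Abadi, Chazottes, Redig and Verbitskiy \cite{acrv} for Gibbs measures in the Dobrushin uniqueness regime. Chazottes and Redig \cite{CR} then treated the plus phase of the Ising model at low temperature. They reduced the central limit theorem for the return time to the one for the information content $-\log\pee(\text{pattern})$, and left the latter open. Up to boundary terms, the information content is a multiple of the energy. The question behind theirs is therefore a classical one: when does the energy of a Gibbs field have Gaussian fluctuations?

Thermodynamics predicts that it does whenever the specific heat is finite. Since the pressure is convex, this would cover almost every temperature in every model. The formal derivation expands the pressure at distance $n^{-d/2}$ from the given temperature, for a cube of side $n$. It fails as a proof, because the pressure determines the logarithm of the generating function only up to a boundary error $O(n^{d-1})$, whereas an error $o(1)$ is needed.

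The known theorems use more information on the measure. They rely on expansions, mixing or projective conditions \cite{ML,DT,Bo,De}, or on the FKG inequality together with finite susceptibility \cite{N1,N2}. Comets and Jan\v zura \cite{CJ} need no mixing, but they center each summand by its conditional expectation given the surrounding spins, which changes the observable throughout the volume. We know of no earlier result for a general interaction at intermediate or low temperature.

In this paper we derive Gaussian fluctuations from finiteness of the specific heat alone, in two forms. The first holds for \emph{every} finite-range interaction and \emph{every} ergodic Gibbs measure: the energy is Gaussian conditionally on the boundary condition (Theorem~\ref{main}). It yields the fluctuations of information and repetition times (Theorem~\ref{info}) and the asymptotic normality of maximum likelihood (Theorem~\ref{mle}). The second form is unconditional. It is a central limit theorem for reflection positive fields (Theorem~\ref{rp}), which plays for this class the role of Newman's theorem for FKG systems. It applies to all reflection-symmetric nearest-neighbor models (Theorem~\ref{nn}), for instance the antiferromagnetic Potts, clock and $O(N)$ models, in every dimension.

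For the first form we condition on a grid of corridors, as in \cite{DT}. The closest result we know is Peligrad's central limit theorem for Markov chains with centering by the conditional expectation given both endpoints \cite{Pe}, where linear growth of the variance is assumed. The new point here is that the pressure bounds the conditional variance at all scales, with no boundary error. For the second form we use multiple reflections \cite{FILS}, an energy estimate in the spirit of Kipnis and Varadhan \cite{KV}, and an induction on the dimension. The difficulty that the induction resolves is familiar from fields of martingale differences \cite{WW,Vo}.

We do not describe the exceptional temperatures, and we show that the limiting variance is at most the specific heat, not that it is equal to it. For the usual return time, as opposed to the one counted in repetitions of the boundary, we need the approximation of \cite{CR} as an additional hypothesis.

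Section \ref{setup} contains the definitions, Section \ref{results} the statements, and Section \ref{proofs} the proofs.

\section{Notations, definitions}\label{setup}

\subsection{Configurations, Gibbs measures}

The spins take values in a compact metric space $\es$ with at least two points, equipped with a probability measure $\lambda$ of full support. Configurations are elements $\si$ of $\es^{\Z^d}$, $d\geq1$, and $(\theta_x\si)_y=\si_{x+y}$. We fix a range $r\geq 1$, and call a function \emph{local} if it is continuous and depends only on the spins in $\{0,\dots,r\}^d$. For a box $Q\subset\Z^d$ and $n>r$ put
\[
S_Qf=\sum_{x\in Q}f\circ\theta_x,\qquad \ce_n=\{0,\dots,n-1\}^d,\qquad S_nf=S_{\ce_n}f .
\]
Thus $S_nf$ depends on the spins in $\ce_{n+r}$. We split this cube into the \emph{interior} $\ce_n^\circ=\{r,\dots,n-1\}^d$ and the \emph{frame} $\ce_{n+r}\setminus\ce_n^\circ$. The $\si$-field generated by the spins outside $\ce_n^\circ$ is denoted by $\fe_n$.

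A translation invariant interaction of finite range is given by an arbitrary local function $h$, and $H_n=S_nh$ is the energy of the cube. By a \emph{Gibbs measure} at inverse temperature $\beta$ we always mean a translation invariant probability $\pee$ such that, for all $n>r$, the law of $\si_{\ce_n^\circ}$ given $\fe_n$ has density proportional to $e^{-\beta H_n}$ with respect to the product of $\lambda$. This law depends only on the spins in the frame.

We say that $Z_n$ \emph{converges to $\mathcal N(0,v)$ given $\fe_n$} if, for every bounded continuous $\varphi$,
\[
\E[\varphi(Z_n)\mid\fe_n]\longrightarrow\int\varphi\,d\mathcal N(0,v)\qquad\text{in probability}.
\]
This implies ordinary convergence in law, and it is not affected by adding to $Z_n$ a term that tends to zero in probability.

\subsection{Pressure, regular temperatures}

For local $g$ let $P(g)=\lim_n n^{-d}\log\int e^{S_ng}\,d\lambda^{\otimes\Z^d}$, and put $p(\beta)=P(-\beta h)$. Boundary conditions change the logarithm of a partition function only by a surface term (see e.g.\ \cite{Geo}). Hence, for every Gibbs measure and every local $f$,
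\begin{equation}\label{psi}
\frac1{|Q|}\log\E\, e^{t(S_Qf-|Q|\E f)}\longrightarrow\psi_f(t):=P(-\beta h+tf)-P(-\beta h)-t\,\E f
\end{equation}
as the shortest side of the box $Q$ tends to infinity. By Jensen's inequality, $\psi_f\geq0$. The sum $\psi_f(t)+\psi_f(-t)$ is a second difference of the pressure, and does not depend on the choice of the Gibbs measure.

\begin{definition}
The function $f$ is regular if $\psi_f(t)+\psi_f(-t)=O(t^2)$ as $t\to0$. We then put
\[
\chi(f)=\liminf_{t\to0}\ t^{-2}\big(\psi_f(t)+\psi_f(-t)\big).
\]
The inverse temperature $\beta$ is regular if $h$ is regular, that is, if
\[
p(\beta+t)+p(\beta-t)-2p(\beta)=O(t^2).
\]
\end{definition}

A convex function is twice differentiable almost everywhere. So \emph{Lebesgue-almost every $\beta$ is regular}, with $\chi(h)=p''(\beta)$. Since $\psi_f(t)\leq2|t|\,\|f\|_\infty$, for regular $f$ there is a constant $K$ such that
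\begin{equation}\label{K}
\psi_f(t)\leq Kt^2/2\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Patterns, frames and repetition times}

When speaking of patterns we assume that $\es$ is finite and $\lambda$ uniform. Let $A_n=\si_{\ce_{n+r}}$ be the pattern at the origin, and $B_n$ its restriction to the frame. We identify both with their cylinders. Put $\pi_n=\pee(A_n)/\pee(B_n)$, and let
\[
s_n(B_n)=\E[-\log\pi_n\mid B_n]
\]
be the entropy of the finite-volume Gibbs measure with boundary condition $B_n$.

The return time $\mathbf R_n$ is, as in \cite{CR}, the volume of the smallest cube $\ce_k$ in which $A_n$ occurs twice. We also measure time by counting repetitions of the frame. Fix any enumeration of $\Z_+^d\setminus\{0\}$. Call $x$ a \emph{candidate} if $\theta_x\si\in B_n$, and a \emph{match} if $\theta_x\si\in A_n$. Let $\mathbf N_n$ be the number of candidates up to and including the first match. It is almost surely finite, by Poincar\'e's recurrence theorem.

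\subsection{Reflection positivity}

Let $X=(X_x)_{x\in\Z^d}$ be a bounded, real, stationary field. For finitely supported $a:\Z^d\to\R$ write $X(a)=\sum_xa_xX_x$ and $\|a\|^2=\sum_xa_x^2$. For a box $Q$ write $X(Q)=X(\one_Q)$. Let $\rho_j$ be the reflection $x_j\mapsto-1-x_j$.

\begin{definition}
The field $X$ is reflection positive if, for each $j$, its law is invariant under $\rho_j$ and $\E[(G\circ\rho_j)\,G]\geq0$ for every bounded real function $G$ of $(X_x)_{x_j\geq0}$.
\end{definition}

A Gibbs measure is called reflection positive if the spin field has the same two properties for the reflections $x_j\mapsto-x_j$. We call $h$ \emph{symmetric} if $r=1$ and $h$ is invariant under the reflections $x_j\mapsto1-x_j$ of the unit cube. Every nearest-neighbor interaction that is symmetric in the two endpoints of each bond can be written in this way, by sharing the energy of each site and bond equally among the cubes containing it. So can reflection-invariant diagonal and plaquette interactions.

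\section{Results}\label{results}

\subsection{Arbitrary finite-range interactions}

For a local function $f$ put
\[
Z_n(f)=n^{-d/2}\big(S_nf-\E[S_nf\mid\fe_n]\big).
\]

\begin{theorem}[Energy, given the boundary]\label{main}
Let $\pee$ be an ergodic Gibbs measure and let $f$ be regular. There exists $v(f)\in[0,\chi(f)]$ such that:
\begin{enumerate}
\item $n^{-d}\Var(S_nf\mid\fe_n)\to v(f)$ in $L^1$;
\item $Z_n(f)$ converges to $\mathcal N(0,v(f))$ given $\fe_n$;
\item $\E[e^{sZ_n(f)}\mid\fe_n]\to e^{s^2v(f)/2}$ in probability, for every $s\in\R$.
\end{enumerate}
Moreover $v(f)=0$ if and only if, for every $n$, $S_nf$ does not depend on the spins in $\ce_n^\circ$.

In particular, for every finite-range interaction and almost every $\beta$, these statements hold for the energy in all ergodic Gibbs measures, with $v(h)\leq p''(\beta)$. One has $v(h)>0$ unless $\pee$ is the product measure.
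\end{theorem}

In other words, the energy is asymptotically Gaussian under the finite-volume Gibbs measure with a typical boundary condition. The measure $\pee$ need not be unique, extremal or mixing.

\subsection{Fluctuations of information and repetition times}

\begin{theorem}\label{info}
Let $\es$ be finite, $\beta$ regular and $\pee$ an ergodic Gibbs measure. Put $b_n=s_n(B_n)-\log\pee(B_n)$, which is a function of the frame only. Then both
\[
\frac{-\log\pee(A_n)-b_n}{n^{d/2}}\qquad\text{and}\qquad\frac{\log\mathbf N_n-s_n(B_n)}{n^{d/2}}
\]
converge to $\mathcal N(0,\beta^2v(h))$ given $\fe_n$. The same holds for $n^{-d/2}(\log\mathbf R_n-b_n)$, provided that $n^{-d/2}\log(\mathbf R_n\pee(A_n))\to0$ in probability.
\end{theorem}

The last hypothesis is a weak form of the strong approximation obtained in \cite{CR}, where the error is logarithmic in $n$.

The centering has to depend on the frame, even for symmetric nearest-neighbor models.

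\begin{proposition}\label{example}
For $d\geq3$ there is a nearest-neighbor interaction with three spin values such that, for every large $\beta$, some ergodic Gibbs measure has the following property. There is no deterministic sequence $c_n$ for which $n^{-d/2}(-\log\pee(A_n)-c_n)$ is tight.
\end{proposition}

\begin{remark}
For the plus phase of the Ising model, the case asked about in \cite{CR}, a deterministic centering is possible, and known tools suffice to see it. Indeed, $-\log\pee(A_n)-\beta H_n$ is a function of the $O(n^{d-1})$ spins of the frame, and it changes by a bounded amount when one of them is flipped. Newman's covariance inequality \cite{N2} and the summability of truncated correlations \cite{DGR} bound its variance by $O(n^{d-1})$. The energy satisfies the central limit theorem by \cite{N2}. This argument rests on the FKG inequality, which Theorem \ref{info} does not use.
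\end{remark}

\subsection{Reflection positive fields}

\begin{theorem}\label{rp}
Let $X$ be a bounded, stationary, reflection positive field on $\Z^d$. Suppose that there is $K<\infty$ such that, for all $t\in\R$,
\begin{equation}\label{hyp}
\psi(t):=\limsup_Q\frac1{|Q|}\log\E\,e^{tX(Q)}\leq Kt^2/2 ,
\end{equation}
the upper limit being taken as the shortest side of $Q$ tends to infinity. Then there is a translation invariant random variable $V$ with values in $[0,K]$ such that
\[
\E\exp\big(s\,n^{-d/2}X(\ce_n)\big)\longrightarrow\E\,e^{s^2V/2}\qquad\text{for all }s\in\R .
\]
In particular, if $X$ is ergodic, then $V$ is constant and $n^{-d/2}X(\ce_n)$ converges to $\mathcal N(0,V)$, in law and with all moments.
\end{theorem}

\begin{remark}
In contrast with the FKG case, summability of the covariances would not be enough. Take $X_{(i,j)}=a_ib_j$ with independent uniform signs $a_i,b_j$, as in \cite{WW}. This field is ergodic, reflection positive and uncorrelated, but $X(\ce_n)/n$ converges to a product of two Gaussian variables. Here $\psi(t)=|t|$.
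\end{remark}

\begin{theorem}[Energy, without conditioning]\label{nn}
Let $h$ be symmetric and let $\beta$ be regular, as is the case for almost every $\beta$. In every ergodic reflection positive Gibbs measure,
\[
\frac{H_n-n^d\,\E h}{n^{d/2}}\longrightarrow\mathcal N(0,V)
\]
in law and with all moments, where $v(h)\leq V\leq\chi(h)$.

Such measures exist at every $\beta$: almost every ergodic component of any limit of Gibbs measures on even tori is one. In particular, if the translation invariant Gibbs measure is unique, the conclusion holds for it.
\end{theorem}

\subsection{Maximum likelihood}

Let $f=(f_1,\dots,f_k)$ be local functions, and consider the family of interactions $-\beta h=\vartheta\cdot f$, $\vartheta\in\R^k$. Assume that it is identifiable: for every $a\neq0$, some $S_n(a\cdot f)$ depends on the interior spins. Let $\hat\vartheta_n$ maximize the conditional likelihood of the interior given the frame. Consistency is known regardless of phase transitions \cite{Co}. We obtain the limit law in the same generality.

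\begin{theorem}\label{mle}
For Lebesgue-almost every $\vartheta$ and every ergodic Gibbs measure with parameter $\vartheta$, the matrix $n^{-d}\operatorname{Cov}(S_nf\mid\fe_n)$ converges in $L^1$ to a positive definite matrix $J$. The estimator $\hat\vartheta_n$ exists with probability tending to one, and $n^{d/2}(\hat\vartheta_n-\vartheta)\to\mathcal N(0,J^{-1})$ in law.
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Decomposition into blocks}

Let $\ell>r$, and let the cubes $y+\ce_\ell$, $y\in Y$, be pairwise disjoint. Let $\gee$ be generated by the spins outside their interiors $y+\ce_\ell^\circ$. A term $f\circ\theta_x$ can involve a spin of $y+\ce^\circ_\ell$ only if $x\in y+\ce_\ell$. Consequently all the frames are $\gee$-measurable and, given $\gee$, \emph{the interiors are independent, each with the Gibbs law determined by its own frame}.

Fix a local function $f$ and put
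\begin{gather*}
D_\ell=S_\ell f-\E[S_\ell f\mid\fe_\ell],\qquad U_\ell=\ell^{-d}\,\E[D_\ell^2\mid\fe_\ell],\qquad v_\ell=\E\,U_\ell,\\
\Lambda_\ell(t)=\log\E[e^{tD_\ell}\mid\fe_\ell]\ \geq0 .
\end{gather*}
If all the cubes $y+\ce_\ell$ lie in $\ce_n$, then $\fe_n\subset\gee$ and
\begin{equation}\label{blocks}
S_nf-\E[S_nf\mid\gee]=\sum_{y\in Y}D_\ell\circ\theta_y .
\end{equation}
Given $\gee$, the summands are independent and centered. Decomposing the conditional variance, we get
\begin{equation}\label{totalvar}
n^dU_n=\ell^d\,\E\Big[\sum_{y\in Y}U_\ell\circ\theta_y\ \Big|\ \fe_n\Big]+\Var\big(\E[S_nf\mid\gee]\ \big|\ \fe_n\big).
\end{equation}

The next lemma compares a finite-volume quantity with the pressure, with no boundary error.

\begin{lemma}\label{jensen}
For all $\ell>r$ and $t\in\R$ we have $\E\,\Lambda_\ell(t)\leq\ell^d\psi_f(t)$. If $f$ is regular, then $v_\ell\leq\chi(f)$.
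\end{lemma}

\begin{proof}
Tile $\ce_n$, $n=k\ell$, by $k^d$ cubes. By \eqref{blocks} and Jensen's inequality,
\[
\E\,e^{tS_nf}=\E\exp\Big(t\,\E[S_nf\mid\gee]+\sum_{y\in Y}\Lambda_\ell(t)\circ\theta_y\Big)\geq\exp\big(tn^d\,\E f+k^d\,\E\Lambda_\ell(t)\big).
\]
Take logarithms, divide by $k^d$, let $k\to\infty$ and use \eqref{psi}. This gives the first claim. For fixed $\ell$ the variable $D_\ell$ is bounded and conditionally centered, so $\E\Lambda_\ell(t)=\ell^dv_\ell t^2/2+O(|t|^3)$. Add the inequalities for $t$ and $-t$, divide by $t^2$, and let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $v=v(f)=\sup_\ell v_\ell$. By Lemma \ref{jensen}, $v\leq\chi(f)$.

\medskip\noindent\emph{The variance.}
Fix $\ell$. For each of the $\ell^d$ cosets of $\ell\Z^d$, apply \eqref{totalvar} to the set $Y$ of points $y$ of that coset with $y+\ce_\ell\subset\ce_n$. Drop the last term and average over the cosets:
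\[
U_n\geq\E\Big[n^{-d}\sum_{y:\ y+\ce_\ell\subset\ce_n}U_\ell\circ\theta_y\ \Big|\ \fe_n\Big].
\]
By the ergodic theorem the right-hand side tends to $v_\ell$ in $L^1$. Hence $\limsup_n\E(v-U_n)^+\leq v-v_\ell$ for every $\ell$, and so $\E(v-U_n)^+\to0$. As $\E U_n\leq v$, we have $\E|U_n-v|\leq2\,\E(v-U_n)^+\to0$. This is item 1.

\medskip\noindent\emph{The limit law.}
Take $Y=\ell\,\ce_k$ with $k=\lfloor n/\ell\rfloor$, and put
\[
Z_{n,\ell}=n^{-d/2}\sum_{y\in Y}D_\ell\circ\theta_y,\qquad W_{n,\ell}=(\ell/n)^d\sum_{y\in Y}U_\ell\circ\theta_y .
\]
By \eqref{blocks} and \eqref{totalvar},
\[
\E\big(Z_n(f)-Z_{n,\ell}\big)^2=v_n-(k\ell/n)^dv_\ell\ \longrightarrow\ v-v_\ell\qquad(n\to\infty).
\]
Given $\gee$, the variable $Z_{n,\ell}$ is a sum of $k^d$ independent centered terms of size $O(n^{-d/2})$, with total variance $W_{n,\ell}$. For fixed $\ell$ and $s$, Taylor's formula therefore gives
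\[
\E[e^{isZ_{n,\ell}}\mid\gee]=e^{-s^2W_{n,\ell}/2}+O(n^{-d/2})
\]
uniformly in the configuration. By stationarity, $\limsup_n\E|W_{n,\ell}-v|\leq\E|U_\ell-v|$. Since $\fe_n\subset\gee$, we obtain
\[
\limsup_{n\to\infty}\E\Big|\E[e^{isZ_n(f)}\mid\fe_n]-e^{-s^2v/2}\Big|\leq|s|\sqrt{v-v_\ell}+\frac{s^2}2\,\E|U_\ell-v| .
\]
The right-hand side tends to zero as $\ell\to\infty$, by item 1. The resulting convergence of the conditional characteristic functions, for every $s$, gives item 2.

\medskip\noindent\emph{Exponential moments.}
Lemma \ref{jensen} with $\ell=n$ and \eqref{K} give
\[
\E\log\E[e^{2sZ_n(f)}\mid\fe_n]=\E\,\Lambda_n(2sn^{-d/2})\leq2Ks^2 .
\]
The logarithm is nonnegative, so the variables $\E[e^{2sZ_n(f)}\mid\fe_n]$ are tight. For $M>0$,
\[
0\leq\E[e^{sZ_n(f)}\mid\fe_n]-\E[e^{sZ_n(f)}\wedge M\mid\fe_n]\leq M^{-1}\,\E[e^{2sZ_n(f)}\mid\fe_n].
\]
Apply item 2 to $e^{sz}\wedge M$ and let $M\to\infty$. This proves item 3.

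\medskip\noindent\emph{Non-degeneracy.}
We have $v=0$ if and only if $D_\ell=0$ almost surely for all $\ell$. As $\pee$ has full support and $f$ is continuous, this says that no $S_\ell f$ depends on the interior spins. For $f=h$, all the conditional laws are then products of $\lambda$, and so is $\pee$. \qed

\subsection{Proof of Theorem \ref{info}}

By the Gibbs property, $-\log\pi_n$ is the sum of $\beta H_n$ and a function of $B_n$. Hence
\[
-\log\pee(A_n)-b_n=-\log\pi_n-s_n(B_n)=\beta\,n^{d/2}Z_n(h).
\]
The statements on $\pee(A_n)$ and $\mathbf R_n$ thus follow from Theorem \ref{main}. The one on $\mathbf N_n$ follows from the next lemma.

\begin{lemma}
With probability tending to one, $n^{-d-1}\leq\mathbf N_n\pi_n\leq n^{d+2}$.
\end{lemma}

\begin{proof}
Put $m=n+r$. Call $x\in\Z^d_+\setminus\{0\}$ \emph{near} if $x\in\ce_m$, and \emph{far} otherwise. There is $c>0$ such that, given all the other spins, a spin takes a prescribed value with probability at most $1-c$. If $x$ is a match, then each spin of $x+\ce_m$ equals a specified spin that precedes it in the lexicographic order. This has probability at most $(1-c)^{m^d}$. So with probability tending to one there is no near match.

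Split the far points into the $m^d$ classes modulo $m\Z^d$. The cubes $x+\ce_m$ of one class are disjoint from each other and from $\ce_m$. Condition on all spins outside the interiors $x+\ce_n^\circ$ of that class. This determines $A_n$ and the candidates in the class. These candidates are then matches independently, each with probability $\pi_n$.

If $\mathbf N_n\pi_n<n^{-d-1}$ and there is no near match, then some class has a match among its first $\lfloor n^{-d-1}/\pi_n\rfloor$ candidates. This has probability at most $m^dn^{-d-1}$. If $\mathbf N_n\pi_n>n^{d+2}$ and $n$ is large, then some class has at least $\lceil n/\pi_n\rceil$ candidates, and none of the first $\lceil n/\pi_n\rceil$ is a match. This has probability at most $m^de^{-n}$.
\end{proof}

\subsection{Proof of Proposition \ref{example}}

Take $\es=\{-,+_1,+_2\}$, let $\eta_x=\pm1$ be the sign of $\si_x$, and put $h=\eta_0\eta_{e_1}-\sum_{i\geq2}\eta_0\eta_{e_i}$. Given the signs, the labels of the plus spins are independent and uniform. The signs form an Ising model with two striped ground states, in a field that is small compared with $\beta$. Fix $\epsilon>0$. For large $\beta$, Pirogov--Sinai theory (see \cite{FV}) provides two pure phases exchanged by $\theta_{e_1}$. In the first, $\eta_x=(-1)^{x_1}$ with probability at least $1-\epsilon$ for every $x$. Their average $\pee$ is an ergodic Gibbs measure.

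Let $m=n+1$ be odd and $I=-\log\pee(A_n)$. The cubes $\ce_m$ and $e_1+\ce_m$ differ by two faces, at heights $x_1=0$ and $x_1=m$. So $I\circ\theta_{e_1}-I=J_m-J_0$, where $J_k$ is the conditional information of the face at height $k$ given the common part. We have
\[
J_k=\log2\cdot\#\{\text{plus signs on the face}\}+J_k' ,
\]
where $J'_k\geq0$ is the conditional information of the signs on the face. Each of these signs is opposite to its neighbor in the common part with probability at least $1-2\epsilon$. Hence $\E J_k'\leq\epsilon'm^{d-1}$, where $\epsilon'\to0$ as $\epsilon\to0$.

The two heights have opposite parity, so in either phase one face is mostly plus and the other mostly minus. For small $\epsilon$, Markov's inequality gives $|I\circ\theta_{e_1}-I|\geq m^{d-1}/4$ with probability at least $1/2$. But $I$ and $I\circ\theta_{e_1}$ have the same law, and $d-1>d/2$. Tightness is therefore impossible. \qed

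\subsection{Multiple reflections}\label{mr}

We turn to Theorem \ref{rp}. The material of this subsection is standard \cite{FILS}; we include proofs in the infinite-volume form that we need.

Fix a direction $j$, and write $\rho=\rho_j$ and $\tau G=G\circ\theta_{e_j}$. On bounded functions of $(X_x)_{x_j\geq0}$ consider the nonnegative symmetric form
\[
\langle G,G'\rangle=\E[(G\circ\rho)\,G'],\qquad\|G\|_{\mathcal H}^2=\langle G,G\rangle\leq\E G^2 .
\]
Let $\mathcal H$ be the associated Hilbert space. For a bounded function $g$ of the layer $(X_x)_{x_j=0}$, put $M_gG=e^g\,\tau G$.

\begin{lemma}\label{norm}
$M_g$ defines a bounded self-adjoint operator on $\mathcal H$, and
\[
\log\|M_g\|\leq\limsup_{n\to\infty}\frac1n\log\E\exp\sum_{i=0}^{n-1}\tau^ig .
\]
\end{lemma}

\begin{proof}
The law of $X$ is invariant under $x_j\mapsto-x_j$. This reflection fixes $g$ and exchanges $G\circ\rho$ with $\tau G$, so $\langle G,M_gG'\rangle=\langle M_gG,G'\rangle$. Repeated use of the Cauchy--Schwarz inequality gives, for $n=2^k$,
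\[
\|M_gG\|_{\mathcal H}\leq\|G\|_{\mathcal H}^{1-1/n}\,\|M_g^nG\|_{\mathcal H}^{1/n}.
\]
Also $\|M_g^nG\|_{\mathcal H}^2\leq\|G\|_\infty^2\,\E\exp\sum_{i=-n}^{n-1}\tau^ig$. Let $k\to\infty$.
\end{proof}

\begin{lemma}[Chessboard estimate]\label{chess}
Under \eqref{hyp}, for every finitely supported $a$,
\begin{equation}\label{sg}
\log\E\,e^{X(a)}\leq\sum_x\psi(a_x)\leq K\|a\|^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
For functions $g_i$ of the layer we have $\E\exp\sum_{i=0}^m\tau^ig_i=\langle1,M_{g_0}\cdots M_{g_m}1\rangle$. Lemma \ref{norm} in direction $1$ therefore gives
\[
\log\E\,e^{X(a)}\leq\sum_i\limsup_{n\to\infty}\frac1n\log\E\exp X\big(\one_{[0,n)}\otimes a(i,\cdot)\big).
\]
Apply the same inequality to each term in direction $2$, and so on. After $d$ steps the term indexed by $x$ is an iterated upper limit of $|Q|^{-1}\log\E e^{a_xX(Q)}$, which is at most $\psi(a_x)$.
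\end{proof}

In particular $\E X(a)=0$, $\E X(a)^2\leq K\|a\|^2$, and each $L^q$ norm of $X(a)$, $q<\infty$, is $O(\|a\|)$.

\begin{lemma}\label{inv}
An event $I$ that is invariant under $\tau^\ell$ for some $\ell\geq1$ is almost surely invariant under $\rho$ and under $\tau^2$. Moreover, $\E[\one_I\,(G\circ\rho)\,G]\geq0$ for every bounded function $G$ of $(X_x)_{x_j\geq0}$.
\end{lemma}

\begin{proof}
Approximate $\one_I$ by functions of finitely many coordinates and shift them. This shows that $\one_I$ is almost surely equal to a function of $(X_x)_{x_j\geq0}$. The same holds for $\one_I\circ\rho$, hence for $\Gamma=\one_I-\one_I\circ\rho$. Since $\Gamma\circ\rho=-\Gamma$, reflection positivity gives $-\E\Gamma^2\geq0$, so $\Gamma=0$. The argument applies equally to the reflection $x_j\mapsto1-x_j$, and the two reflections compose to a translation by $2e_j$. The last claim is reflection positivity applied to $\one_IG$.
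\end{proof}

\subsection{The one-dimensional estimate}

We will apply the next lemma to sums over layers whose size tends to infinity. It is therefore essential that its constant does not depend on the bound on the variables.

\begin{lemma}\label{oned}
Let $(\xi_i)_{i\in\Z}$ be a bounded, stationary, reflection positive sequence that satisfies \eqref{hyp} with $d=1$. Let $\ell$ be even and put
\begin{gather*}
F_i=\ell^{-1/2}\sum_{k=i\ell}^{(i+1)\ell-1}\xi_k,\qquad w=\E F_0^2,\qquad\Delta=\sum_{i\geq1}\E F_0F_i,\\
\delta_m^2=\E\Big(\frac1m\sum_{i=0}^{m-1}F_i^2-w\Big)^2 .
\end{gather*}
The terms of $\Delta$ are nonnegative. For all $m,n\geq1$ and $s\in\R$,
\[
\Big|\E\exp\Big(\frac s{\sqrt n}\sum_{i=0}^{n-1}F_i\Big)-e^{s^2w/2}\Big|\leq C\Big(\sqrt\Delta+\delta_m+\sqrt{m/n}\Big),
\]
where $C$ depends only on $K$ and $s$.
\end{lemma}

\begin{proof}
All implied constants depend only on $K$ and $s$. For $t\in\R$ let $T_t$ be the $\ell$-th power of $M_g$ with $g=t\ell^{-1/2}\xi_0$, so that $T_tG=e^{tF_0}\tau^\ell G$. As $\ell$ is even, Lemma \ref{norm} gives
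\[
0\leq T_t\leq e^{Kt^2/2}.
\]
Write $T=T_0$, so $0\leq T\leq1$. Since $F_0\circ\rho=F_{-1}$, we have $\E F_0F_i=\langle F_0,T^{i-1}F_0\rangle\geq0$ for $i\geq1$. By \eqref{sg}, $w+2\Delta=\lim_k k^{-1}\E(\sum_{i<k}F_i)^2\leq K$.

Now take $t=s/\sqrt n$ and put
\[
G_k=T_t^k1=\exp\Big(t\sum_{i=0}^{k-1}F_i\Big),\qquad u_k=\langle1,G_k\rangle=\E G_k .
\]
We must estimate $u_n$. Note that $\|G_k\|_{\mathcal H}^2=u_{2k}\leq e^{Ks^2}$ for $k\leq n$.

\medskip\noindent\emph{Step 1: $G_k$ is almost invariant under $T$.}
By the spectral theorem the sequence $(u_k)$ is log-convex. As $u_0=1\leq u_1$, it is nondecreasing. The Cauchy--Schwarz inequality for $\E$ gives
\begin{align*}
u_{2k}^2\leq u_{2k+1}^2&=\E\big[(G_k\circ\rho)\,e^{tF_0}\,\tau^\ell G_k\big]^2\\
&\leq\langle G_k,TG_k\rangle\,\langle G_k,T_{2t}G_k\rangle\leq\langle G_k,TG_k\rangle\,e^{2Kt^2}u_{2k}.
\end{align*}
Therefore, for $k\leq n$,
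\begin{equation}\label{energy}
\langle G_k,(1-T)G_k\rangle\leq(1-e^{-2Kt^2})\,u_{2k}=O(t^2).
\end{equation}

\medskip\noindent\emph{Step 2: a recursion for $u_k$.}
By stationarity, $u_{k+1}=\E[e^{tF_{-1}}G_k]=\langle e^{tF_0},G_k\rangle$. By \eqref{sg}, the function $e^{tF_0}-1-tF_0-t^2F_0^2/2$ has norm $O(|t|^3)$ in $L^2$, hence in $\mathcal H$. So
\begin{equation}\label{rec}
u_{k+1}-u_k=t\,\langle F_0,G_k\rangle+\frac{t^2}2\langle F_0^2,G_k\rangle+O(|t|^3).
\end{equation}
If $\nu$ is the spectral measure of $F_0$ for $T$, then $\Delta=\int(1-z)^{-1}d\nu(z)$. Together with \eqref{energy} this gives
\[
|\langle F_0,G_k\rangle|\leq\sqrt\Delta\ \langle G_k,(1-T)G_k\rangle^{1/2}=O(|t|\sqrt\Delta).
\]
For the second term of \eqref{rec}, use $(1-z^i)^2\leq i(1-z)$ on $[0,1]$. With \eqref{energy} it yields $\|(1-T^i)G_k\|_{\mathcal H}=O(|t|\sqrt m)$ for $0\leq i<m$. As $T^iF_0^2=F_i^2$, averaging over $i$ gives
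\[
\langle F_0^2,G_k\rangle=\Big\langle\frac1m\sum_{i=0}^{m-1}F_i^2,\,G_k\Big\rangle+O(|t|\sqrt m)=w\,u_k+O(\delta_m+|t|\sqrt m).
\]
Thus, for $k<n$,
\[
u_{k+1}=\Big(1+\frac{s^2w}{2n}\Big)u_k+\frac1n\,O\Big(\sqrt\Delta+\delta_m+\sqrt{m/n}\Big).
\]
Since $u_0=1$ and $w\leq K$, iterating $n$ times proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{rp}}

We have to show that $\Delta$ and $\delta_m$ are small for sums over large layers. For $\Delta$ this follows from monotonicity. For $\delta_m$ it follows from the central limit theorem in one dimension less.

For $1\leq j\leq d$, let $c$ be a finitely supported function on $\Z^{d-j}$ (a number if $j=d$). For a box $Q\subset\Z^j$ put
\[
\gamma(Q)=|Q|^{-1}\,\E X(\one_Q\otimes c)^2\leq K\|c\|^2 .
\]

\begin{lemma}\label{fekete}
$\gamma(Q)$ converges as the shortest side of $Q$ tends to infinity.
\end{lemma}

\begin{proof}
Suppose that a side of $Q$ is even. Then the sums over successive translates of $Q$ in that direction have nonnegative covariances, by Lemma \ref{oned}. So multiplying that side by a positive integer does not decrease $\gamma$.

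Let $\bar\gamma$ be the supremum of $\gamma$ over boxes with even sides, and fix such a box $Q_0$. A box $Q$ with long sides contains a box $Q'$ whose sides are multiples of those of $Q_0$, with $|Q\setminus Q'|=o(|Q|)$. We have $\gamma(Q_0)\leq\gamma(Q')\leq\bar\gamma$, and $\gamma(Q)-\gamma(Q')\to0$ by \eqref{sg}. Hence $\gamma(Q)\to\bar\gamma$.
\end{proof}

Let $\ie_j$ be the $\si$-field of events invariant under $\theta_{e_1},\dots,\theta_{e_j}$, and put
\[
Y^j_L(c)=L^{-j/2}X\big(\one_{[0,L)^j}\otimes c\big).
\]
Theorem \ref{rp} is the case $j=d$, $c=1$ of the following statement.

\begin{proposition}\label{induction}
For $1\leq j\leq d$ and every $c$, there is an $\ie_j$-measurable variable $V_j(c)$ with values in $[0,K\|c\|^2]$ such that, for all $s\in\R$,
\[
\E\big[e^{sY_L^j(c)}\mid\ie_j\big]\longrightarrow e^{s^2V_j(c)/2}\quad\text{in }L^1\text{ as }L\to\infty .
\]
The left-hand side is almost surely at most $e^{Ks^2\|c\|^2/2}$.
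\end{proposition}

\begin{proof}
We use induction on $j$, treating $j=1$ at the same time. We may assume $\|c\|=1$. Let $\tau$ be the shift in direction $j$, and consider the layer sums
\[
\xi_i=L^{-(j-1)/2}X\big(\one_{[0,L)^{j-1}}\otimes\one_{\{i\}}\otimes c\big),\qquad i\in\Z,
\]
so that $Y_L^j(c)=L^{-1/2}\sum_{i=0}^{L-1}\xi_i$. For even $\ell$ define $F_i$ from $(\xi_i)$ as in Lemma \ref{oned}.

\medskip\noindent\emph{Step 1: conditioning on $\ie_j$.}
By Lemma \ref{inv}, applied to a countable dense family of functions $G$, the conditional law of $(\xi_i)$ given $\ie_j$ is almost surely stationary and reflection positive. It also satisfies \eqref{hyp} with the same $K$. Indeed, by \eqref{sg}, Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
\E\Big[\exp\Big(t\sum_{i=0}^{n-1}\xi_i\Big)\ \Big|\ \ie_j\Big]\leq n^2e^{Knt^2/2}
\]
for every rational $t$ and all large $n$. Other values of $t$ follow because the $\xi_i$ are bounded.

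Lemma \ref{chess} for this conditional law gives the last claim of the proposition. It also shows that $w_L:=\E[F_0^2\mid\ie_j]\leq K$.

Put $n=\lfloor L/\ell\rfloor$. The difference between $Y_L^j(c)$ and $n^{-1/2}\sum_{i<n}F_i$ has the form $X(a)$ with $\|a\|\to0$ as $L\to\infty$. By \eqref{sg}, the exponentials of these two variables differ by $o(1)$ in $L^1$. Apply Lemma \ref{oned} to the conditional law, integrate, and use Jensen's inequality. For fixed $\ell$ and $m$ we get
\begin{equation}\label{key}
\E\Big|\E\big[e^{sY_L^j(c)}\mid\ie_j\big]-e^{s^2w_L/2}\Big|\leq C\big(\sqrt\Delta+\delta_m\big)+o(1)\qquad(L\to\infty),
\end{equation}
where now
\[
\Delta=\sum_{i\geq1}\E F_0F_i,\qquad\delta_m^2=\E\Big(\frac1m\sum_{i=0}^{m-1}F_i^2-w_L\Big)^2 .
\]

\medskip\noindent\emph{Step 2: the term $\Delta$.}
We have
\[
2\Delta=\lim_{k\to\infty}\gamma\big([0,L)^{j-1}\times[0,k\ell)\big)-\gamma\big([0,L)^{j-1}\times[0,\ell)\big).
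\]
By Lemma \ref{fekete}, $\lim_{\ell\to\infty}\limsup_{L\to\infty}\Delta=0$.

\medskip\noindent\emph{Step 3: the term $\delta_m$.}
Suppose first that $j\geq2$. Then $F_i=Y_L^{j-1}(c_i)$, where the functions $c_i=\ell^{-1/2}\one_{[i\ell,(i+1)\ell)}\otimes c$ are orthonormal. Apply the induction hypothesis to the linear combinations of $c_0,\dots,c_{m-1}$. Given $\ie_{j-1}$, their generating functions are uniformly bounded and have Gaussian limits. Hence their conditional second and fourth moments converge boundedly in probability to the Gaussian ones. By polarization there is an $\ie_{j-1}$-measurable symmetric matrix $\Sigma$, with $0\leq\Sigma\leq K\,\mathrm{Id}$, such that as $L\to\infty$
\[
\E[F_iF_k\mid\ie_{j-1}]\to\Sigma_{ik},\qquad\E[F_i^2F_k^2\mid\ie_{j-1}]\to\Sigma_{ii}\Sigma_{kk}+2\Sigma_{ik}^2 .
\]
Here $\Sigma_{ii}=\tau^{i\ell}\Sigma_{00}$, and $\sum_{i,k<m}\Sigma_{ik}^2\leq mK^2$. Moreover $w_L$ converges in $L^2$ to $W_\ell:=\E[\Sigma_{00}\mid\ie_j]$. Expanding the square, we obtain
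\begin{equation}\label{delta}
\limsup_{L\to\infty}\delta_m^2\leq\E\Big(\frac1m\sum_{i=0}^{m-1}\tau^{i\ell}\Sigma_{00}-W_\ell\Big)^2+\frac{2K^2}m .
\end{equation}
For $j=1$ the $F_i$ do not depend on $L$, and \eqref{delta} holds trivially with $\Sigma_{00}=F_0^2$ and $W_\ell=w_L$.

As $m\to\infty$, the average in \eqref{delta} converges in $L^2$ to the conditional expectation $W'$ of $\Sigma_{00}$ given the $\tau^\ell$-invariant events. This limit is invariant under $\theta_{e_1},\dots,\theta_{e_{j-1}}$, and also under $\tau^2$ by Lemma \ref{inv}. So $(W'+\tau W')/2$ is $\ie_j$-measurable, and it equals $W_\ell$. Since conditional expectations are contractions in $L^2$,
\begin{align*}
2\|W'-W_\ell\|_2=\|W'-\tau W'\|_2&\leq\sup_L\|F_0^2-\tau F_0^2\|_2\\
&\leq\sup_L\|F_0-\tau F_0\|_4\,\|F_0+\tau F_0\|_4=O(\ell^{-1/2}).
\end{align*}
The last bound comes from \eqref{sg}, because $F_0-\tau F_0=\ell^{-1/2}(\xi_0-\xi_\ell)$. Thus $\limsup_m\limsup_L\delta_m=O(\ell^{-1/2})$.

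\medskip\noindent\emph{Step 4: conclusion.}
Let $L\to\infty$ and then $m\to\infty$ in \eqref{key}. Steps 2 and 3 give, for every $s$,
\[
\lim_{\ell\to\infty}\ \limsup_{L\to\infty}\ \E\Big|\E\big[e^{sY_L^j(c)}\mid\ie_j\big]-e^{s^2W_\ell/2}\Big|=0,
\]
where $\ell$ runs through the even integers. Taking $s=1$ shows that the variables $W_\ell\in[0,K]$ form a Cauchy sequence in $L^1$. Their limit is the required $V_j(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{nn}}

Put $X_x=h\circ\theta_x-\E h$. As $h$ is symmetric, the reflection $x_j\mapsto-x_j$ of the spins acts on $X$ as $\rho_j$. The variables $X_x$ with $x_j\geq0$ depend only on spins with $x_j\geq0$. So $X$ is bounded, stationary, ergodic and reflection positive. It satisfies \eqref{hyp} with $\psi=\psi_h$, by \eqref{psi} and \eqref{K}. Theorem \ref{rp} gives the convergence, with $V=\lim_n n^{-d}\Var(H_n)$.

The variance is at least the mean conditional variance, so $V\geq v(h)$. Apply the first inequality of \eqref{sg} to $a=\pm t\one_{\ce_n}$, add, and let $t\to0$. This gives $\Var(H_n)\leq n^d\chi(h)$.

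It remains to prove existence. On a torus of even side, condition on the spins in two opposite hyperplanes $\{x_j=\text{const}\}$. The two halves are then independent, and their laws are mirror images of each other. So the Gibbs measure on the torus is reflection positive. Any weak limit point is a translation invariant, reflection positive Gibbs measure. Its ergodic components are almost all Gibbs measures \cite{Geo}. They are almost all reflection positive by Lemma \ref{inv}, whose proof applies unchanged to the spin field and the reflections $x_j\mapsto-x_j$. \qed

\subsection{Proof of Theorem \ref{mle}}

By Fubini's theorem, for almost every $\vartheta$ all the $f_i$ are regular. Convexity of the pressure gives $2\psi_{f+g}(t)\leq\psi_f(2t)+\psi_g(2t)$, so every $a\cdot f$ is regular as well. By item 1 of Theorem \ref{main} and polarization, the normalized conditional covariance matrix converges to a matrix $J$ with $a\cdot Ja=v(a\cdot f)$. This matrix is positive definite, by identifiability. By item 2, the vector $Z_n=(Z_n(f_i))_{i\leq k}$ converges in law to $\mathcal N(0,J)$.

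The logarithm of the conditional likelihood ratio between $\vartheta+an^{-d/2}$ and $\vartheta$ is exactly
\[
a\cdot Z_n-\log\E[e^{a\cdot Z_n}\mid\fe_n].
\]
This is concave in $a$. By item 3, for each $a$ it differs from $a\cdot Z_n-\frac12a\cdot Ja$ by a term tending to zero in probability. We now use the convexity lemma of \cite{HP}: if concave random functions have such an expansion at each point, with $J$ positive definite and $Z_n$ tight, then their maximizers exist with probability tending to one, and differ from $J^{-1}Z_n$ by a term tending to zero in probability. Hence $n^{d/2}(\hat\vartheta_n-\vartheta)\to\mathcal N(0,J^{-1})$. \qed

\end{document}
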